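\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Kb}{\mathrm K^{\mathrm b}}
\newcommand{\Ddg}{\mathrm D^{\mathrm b}_{\mathrm{dg}}}
\newcommand{\Cdg}{\mathrm C^{\mathrm b}_{\mathrm{dg}}}
\newcommand{\Ku}{\mathcal Ku}
\newcommand{\rH}{\mathrm H}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
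\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{assstar}{Assumption $(\star)$}
\newtheorem*{assS}{Assumption (S)}
\newtheorem*{rw}{Motivations and related works}
\newtheorem*{str}{Strategy of the proofs}
\newtheorem*{plan}{Plan of the paper}

\begin{document}

\title{Hearts on Kuznetsov components without moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Pertusi and Zhao proved that the Kuznetsov component of a cubic fourfold, a Gushel--Mukai variety or a quartic double solid is the bounded derived category of the heart of a stability condition, and that its dg enhancement is strongly unique. We give a short proof of this theorem and of the general criterion behind it. It needs neither the non-emptiness of moduli spaces of stable objects nor the uniqueness of enhancements for derived categories of abelian categories. The new ingredient is that a generic rotation of the heart has no simple objects, as a consequence of Serre duality and the representability of cohomological functors.
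\end{abstract}

\section{Introduction}

The bounded derived category of a Fano variety often contains a natural exceptional collection, and much of the geometry of the variety is reflected in the orthogonal complement, the Kuznetsov component. From its definition it is not clear that this component is the derived category of an abelian category. Nor is it clear that its triangulated structure determines its dg enhancement.

Both questions were answered by Li, Pertusi and Zhao in \cite{LPZ} for several classes of varieties. The purpose of this paper is to give simpler proofs of their two main theorems. The first is a criterion in terms of a stability condition. Its hypothesis, recalled in Section \ref{sec_hearts}, asks for a discrete central charge, enough stable objects of small phase, and a bound on the homological dimension.

\begin{thm}[Theorem \ref{thm_equiv}, Theorem \ref{thm_unique}]\label{thm_criterion}
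Let $\cK$ be a triangulated category which has a dg enhancement, for instance an admissible subcategory of the derived category of an abelian category. If $\sigma=(\cA,Z)$ is a stability condition on $\cK$ satisfying Assumption $(\star)$, then the inclusion of $\cA$ extends to an exact equivalence $\Db(\cA)\to\cK$, and the enhancement of $\cK$ is strongly unique.
\end{thm}

This is \cite[Theorem 1.1]{LPZ}, without the requirement that $\cA$ be induced from a heart on an ambient category. The main result is the geometric application, \cite[Theorem 1.2]{LPZ}.

\begin{thm}[Theorem \ref{thm_application}]\label{thm_main}
Let $X$ be a cubic fourfold, a Gushel--Mukai variety or a quartic double solid over $\bC$. Then $\Ku(X)$ is equivalent to $\Db(\cA)$ for the heart $\cA$ of a stability condition on $\Ku(X)$, and the enhancement of $\Ku(X)$ is strongly unique.
\end{thm}

The proof applies to every Serre invariant stability condition with discrete central charge, and so to all those treated in \cite{LPZ}. When $\dim X$ is even it extends to every stability condition on $\Ku(X)$ (Remark \ref{rmk_all}).

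\begin{rw}
Strong uniqueness is of interest because it formally implies that equivalences between these components are of Fourier--Mukai type; see \cite[Section 3.3]{LPZ}.

The proof of Theorem \ref{thm_main} in \cite{LPZ} has two substantial inputs that we remove. The first is the non-emptiness of moduli spaces of stable objects. For fourfolds this is proved in \cite{BLMNPS,PPZ} using stability conditions in families and deformation to K3 surfaces, and for threefolds in \cite{PPZ2}. Assumption $(\star)$ is deduced from it by computations with the Euler form and an induction on central charges, with a separate argument for quartic double solids. Li, Lin, Pertusi and Zhao \cite{LLPZ} later found a more direct proof of non-emptiness for threefolds, and extended Theorem \ref{thm_main} to cubic threefolds through a study of their moduli spaces. The second input is the construction by which Canonaco, Neeman and Stellari \cite{CNS} prove that the derived category of any abelian category has a unique enhancement.

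The geometric facts we keep are listed in Examples \ref{ex_even} and \ref{ex_odd}, and all of them are used in \cite{LPZ} as well. The two general tools we add are injective hulls and the representability theorem of Bondal, Kapranov and Van den Bergh \cite{BK1,BV}.

Our main contribution is Section \ref{sec_applications}. The object constructed in Proposition \ref{prop_nosimple} is a version of a derived injective \cite{GLV}, and the interplay of such objects with Serre duality is familiar in representation theory (see for example \cite{SvR}). Section \ref{sec_general} is a streamlined arrangement of known techniques, with full proofs. The statement of Lemma \ref{lem_cover} and the lifting step in its proof come from \cite[Lemma 3.4]{LPZ}. The truncation in Lemma \ref{lem_real} is standard (compare \cite{LO}), and Theorem \ref{thm_equiv} uses the effaceability argument of \cite[Proposition 3.1.16]{BBD}. Proposition \ref{prop_rigid} adapts Orlov's method of ample sequences \cite{Orl} and its generalization in \cite[Proposition 3.3]{CS}.
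\end{rw}

\begin{str}
The main task is to show that every non-zero object $E$ of the heart receives a non-zero morphism from a stable object of arbitrarily small phase. Rotate the heart slightly, so that all its non-zero objects have positive rank. If the new heart had a simple object $L$, the rank would bound the multiplicity of $L$ in any object. The injective hull of $L$ would then define a cohomological functor of finite type, and the object representing it would violate Serre duality. Hence $E$ contains an infinite decreasing chain of stable subobjects. As the central charge is discrete, their phases approach the lower end of the rotated heart, and this gives the required morphisms.

By a minimality argument, every object of the heart is then a quotient of an object with arbitrarily small phases. Such covers show that every exact functor $\Db(\cA)\to\cK$ extending the inclusion is an equivalence, and that any two such functors are isomorphic. Each enhancement of $\cK$ provides one of these functors together with a dg lift, so strong uniqueness follows.
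\end{str}

\begin{plan}
Section \ref{sec_prelim} fixes the notation and states the results we quote. Theorem \ref{thm_criterion} is proved in Section \ref{sec_general}, and Theorem \ref{thm_main} in Section \ref{sec_applications}.
\end{plan}

\section{Preliminaries on enhancements, stability conditions, and Kuznetsov components}\label{sec_prelim}

Categories and functors are linear over a field $k$. Apart from categories of ind-objects, the categories we study are essentially small.

\subsection{Enhancements}

An \emph{enhancement} of a triangulated category $\cK$ consists of a pretriangulated dg category $\cE$ and an exact equivalence $\epsilon\colon\rH^0(\cE)\to\cK$. A \emph{quasi-functor} is a morphism in the category obtained from dg categories by inverting the quasi-equivalences. A quasi-functor between pretriangulated dg categories is invertible as soon as it induces an equivalence on $\rH^0$. The enhancement of $\cK$ is \emph{strongly unique} if any two enhancements $(\cE,\epsilon)$, $(\cE',\epsilon')$ are related by a quasi-functor $F\colon\cE\to\cE'$ with $\epsilon'\circ\rH^0(F)\cong\epsilon$.

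For an abelian category $\cA$, let $\Cdg(\cA)$ be the dg category of bounded complexes and $\Kb(\cA)$ its homotopy category. We use two standard constructions.
\begin{itemize}
\item The pretriangulated hull \cite{BK2} is functorial and preserves quasi-equivalences. Up to quasi-equivalence, it leaves pretriangulated dg categories unchanged and sends $\cA$ to $\Cdg(\cA)$.
\item The dg quotient $\Ddg(\cA)$ of $\Cdg(\cA)$ by the acyclic complexes is an enhancement of $\Db(\cA)$. A quasi-functor $\Cdg(\cA)\to\cE$ which sends acyclic complexes to zero objects of $\rH^0(\cE)$ factors through $\Ddg(\cA)$ \cite{Dri,Tab}.
\end{itemize}

\subsection{Stability conditions and hearts}

Stability conditions $\sigma=(\cA,Z)$ are those of Bridgeland \cite{Bri}. As in \cite{LPZ}, they satisfy the support property with respect to a lattice of finite rank. We say that $Z$ is \emph{discrete} if its image is a discrete subgroup of $\bC$.

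We write $\cP$ for the slicing, and $\phi^+(E)$, $\phi^-(E)$ for the largest and smallest phase of a Harder--Narasimhan factor of $E$, with $\phi^\pm(0)=\mp\infty$. Every object $E$ is an iterated extension of stable objects with phases in $[\phi^-(E),\phi^+(E)]$, and $\Hom(E,F)=0$ if $\phi^-(E)>\phi^+(F)$. Since the image of $Z$ is countable, $\cP(t)=0$ for all but countably many $t\in\bR$.

For $t\in\bR$ the \emph{rotation} of $\sigma$ is the stability condition
\[
\sigma_t=(\cA_t,\,e^{-i\pi t}Z),\qquad \cA_t=\cP((t,t+1]).
\]
It has the same stable objects as $\sigma$, with phases lowered by $t$. The symbols $\phi$ and $\phi^\pm$ will always refer to $\sigma$. In $\cA_t$, passing to a subobject does not increase $\phi^+$, passing to a quotient does not decrease $\phi^-$, and every non-zero object has a stable subobject.

If $\cK$ has a Serre functor $S$, then $\sigma$ is \emph{Serre invariant} when $S\cdot\sigma$ lies in the $\widetilde{\mathrm{GL}}{}^+_2(\bR)$-orbit of $\sigma$. In that case there is an increasing bijection $g\colon\bR\to\bR$ such that
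\begin{equation}\label{eq_g}
S(\cP(\phi))=\cP(g(\phi)),\qquad g(\phi+1)=g(\phi)+1 .
\end{equation}

Finally, an abelian category $\cB$ has an exact fully faithful embedding in the Grothendieck category $\Ind(\cB)$, whose objects are filtered colimits of objects of $\cB$ \cite[Theorem 8.6.5]{KS}. In a Grothendieck category every object $L$ has an \emph{injective hull}: an injective object $J\supset L$ all of whose non-zero subobjects meet $L$ non-trivially \cite[Chapter II]{Gab}.

\subsection{Admissible subcategories and Kuznetsov components}

Let $X$ be a smooth projective variety and $\cK\subset\Db(X)$ an admissible subcategory, that is, a full triangulated subcategory whose inclusion has a left adjoint $i^*$ and a right adjoint $i^!$. Then $\cK$ has finite dimensional Hom spaces and a Serre functor $S$, so that $\Hom(E,F)\cong\Hom(F,SE)^\vee$.

\begin{thm}[\cite{BK1}, {\cite[Theorem 1.1]{BV}}]\label{thm_rep}
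Let $H$ be a contravariant cohomological functor from $\cK$ to vector spaces, with $\sum_n\dim H(T[n])<\infty$ for every $T\in\cK$. Then $H\cong\Hom(-,R)$ for some $R\in\cK$.
\end{thm}

The statement in \cite{BV} is for $\cK=\Db(X)$. In general, if $R'$ represents $H\circ i^*$, then $i^!R'$ represents $H$.

The following varieties are smooth and defined over $\bC$. For a cubic fourfold $X\subset\bP^5$, the Kuznetsov component $\Ku(X)$ is the right orthogonal of $\cO_X,\cO_X(1),\cO_X(2)$ in $\Db(X)$. For a quartic double solid, that is, a double cover of $\bP^3$ branched along a quartic, it is the right orthogonal of $\cO_X,\cO_X(1)$. A Gushel--Mukai (GM) variety of dimension $2\le n\le6$ is an $n$-dimensional intersection of the cone over $\mathrm{Gr}(2,5)\subset\bP^9$ with a $\bP^{n+4}$ and a quadric. Here $\Ku(X)$ is the right orthogonal of the bundles $\cO_X(j),\cU_X^\vee(j)$ for $0\le j\le n-3$, where $\cU_X$ is the tautological bundle of rank two. All these subcategories are admissible. We need only the following facts about them.

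\begin{ex}[Even dimension]\label{ex_even}
If $X$ is a cubic fourfold or a GM variety of even dimension, then $S\cong[2]$ on $\Ku(X)$ by \cite{KuzCY} and \cite[Proposition 2.6]{KP}. Stability conditions on $\Ku(X)$ exist by \cite{BLMS} and \cite[Theorem 1.2]{PPZ}. For GM surfaces, which are K3 surfaces, this goes back to \cite{BriK3}.
\end{ex}

\begin{ex}[Odd dimension]\label{ex_odd}
If $X$ is a quartic double solid or a GM threefold, then $S^2\cong[4]$ on $\Ku(X)$ by \cite[Corollary 4.6]{KuzCY} and \cite[Proposition 2.6]{KP}. The numerical Grothendieck group of $\Ku(X)$ has rank two \cite[Proposition 3.9]{KuzF}. Stability conditions with respect to this lattice are constructed in \cite[Section 6]{BLMS}, and they are Serre invariant by \cite[Proposition 5.7]{PY} and \cite[Theorem 1.1]{PR}. The same facts hold for a GM fivefold, whose Kuznetsov component is equivalent to that of a GM threefold (\cite[Theorem 1.6]{KPcones}, \cite[Theorem 4.18]{PPZ}).
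\end{ex}

\section{Proof of the general criterion}\label{sec_general}

The two assertions of Theorem \ref{thm_criterion} are proved below as Theorem \ref{thm_equiv} and Theorem \ref{thm_unique}.

\subsection{Covers and hearts}\label{sec_hearts}

Throughout Section \ref{sec_general}, $\cK$ is a triangulated category which has an enhancement, and $\sigma=(\cA,Z)$ is a stability condition on $\cK$ satisfying the following.

\begin{assstar}
The conditions below hold for $\sigma$. If the image of $\Im Z$ is not discrete, they also hold for $\sigma_t$ for all sufficiently small $t>0$.
\begin{enumerate}
\item[(a)] The central charge is discrete.
\item[(b)] Given $0\ne E\in\cA$ and $\eta>0$, there is a stable $F\in\cA$ with $\phi(F)<\eta$ and $\Hom(F,E)\neq0$.
\item[(c)] If $E,F\in\cA$ are stable, then $\Hom(E,F[m])$ vanishes for $m\ge3$, and also for $m=2$ when $\phi(E)<\phi(F)$.
\end{enumerate}
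\end{assstar}

This is the assumption of \cite[Section 3.1]{LPZ}, written with phases instead of slopes, except that a neighbourhood of the identity in $\widetilde{\mathrm{GL}}{}^+_2(\bR)$ is replaced by the small rotations it contains. Passing to stable factors, (c) gives
\begin{equation}\label{eq_van}
\Hom(C,B[m])=0\quad\text{for } m\geq 2 \text{ and } B,C\in\cA\text{ with }\phi^+(C)<\phi^-(B).
\end{equation}

\begin{lem}\label{lem_cover}
For every $A\in\cA$ and $\eta>0$ there is an epimorphism $C\to A$ in $\cA$ with $\phi^+(C)<\eta$.
\end{lem}

\begin{proof}
We may assume $A\ne0$ and $\eta\le1$. Write $Z=-\deg+i\rk$, and suppose first that $\rk$ has discrete image. As $Q$ runs over the quotients of $A$, the pairs $(\rk Q,\deg Q)$ are well-ordered lexicographically. Indeed, the ranks are non-negative and discrete, and for a fixed rank the degrees are discrete by (a) and bounded below because $\phi^-(Q)\geq\phi^-(A)>0$. Replacing $Q$ by a proper quotient lowers this pair. So among the morphisms $f\colon C\to A$ in $\cA$ with $\phi^+(C)<\eta$ there is one whose image is maximal. Let $N$ be its kernel and $Q$ its cokernel. We have triangles
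\[
C\xrightarrow{f}A\xrightarrow{q}D\xrightarrow{d}C[1],\qquad N[1]\to D\xrightarrow{\pi}Q\to N[2],
\]
where $\pi q$ is the quotient map.

Suppose $Q\neq0$. By (b) there are a stable $F\in\cA$ with $\phi(F)<\min\{\eta,\phi^-(N)\}$ and a non-zero morphism $h\colon F\to Q$. By \eqref{eq_van}, $h=\pi\tilde h$ for some $\tilde h\colon F\to D$. The morphism $d\tilde h\colon F\to C[1]$ defines an extension
\[
0\to C\to C'\xrightarrow{e}F\to0
\]
in $\cA$, with $\phi^+(C')<\eta$. Axiom TR3 gives $f'\colon C'\to A$ which extends $f$ and satisfies $qf'=\tilde he$. Then $\pi qf'=he\neq0$, so the image of $f'$ strictly contains that of $f$. This contradiction shows that $f$ is an epimorphism.

If $\rk$ does not have discrete image, then the image of $Z$ is a lattice of rank two. Choose $0<t<\min\{\eta,\phi^-(A)\}$ such that $\sigma_t$ satisfies (a)--(c) and the line $\bR e^{i\pi t}$ contains a non-zero lattice point. Then $A\in\cA_t$, and $\Im(e^{-i\pi t}Z)$ has discrete image. The first case gives an exact sequence $0\to N\to C\to A\to0$ in $\cA_t$ with $\phi^+(N)\leq\phi^+(C)<\eta$. All three terms lie in $\cA$, so the sequence is exact in $\cA$.
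\end{proof}

From here on, Assumption $(\star)$ is used only through \eqref{eq_van} and Lemma \ref{lem_cover}. The next lemma holds for any heart.

\begin{lem}\label{lem_real}
For every enhancement $(\cE,\epsilon)$ of $\cK$ there is a quasi-functor $F_\cE\colon\Ddg(\cA)\to\cE$ such that the restriction to $\cA$ of the exact functor $\rho_\cE=\epsilon\circ\rH^0(F_\cE)\colon\Db(\cA)\to\cK$ is isomorphic to the inclusion.
\end{lem}

\begin{proof}
Let $\cE_0\subset\cE$ be the dg subcategory whose objects are those sent into $\cA$ by $\epsilon$, and whose morphism complexes are the truncations $\tau_{\le0}\Hom_\cE(-,-)$. There are no morphisms of negative degree between objects of a heart, so $\cE_0\to\rH^0(\cE_0)\xrightarrow{\epsilon}\cA$ is a quasi-equivalence. Taking pretriangulated hulls in $\cA\leftarrow\cE_0\to\cE$ gives a quasi-functor $\Cdg(\cA)\to\cE$. The induced exact functor $G\colon\Kb(\cA)\to\cK$ restricts to the inclusion on $\cA$, up to isomorphism.

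It remains to see that $G$ annihilates bounded acyclic complexes. These are generated under shifts and cones by short exact sequences $0\to A\to B\to C\to0$. For such a sequence, let $M\in\Kb(\cA)$ be the cone of $A\to B$. Then $G(M)$ is a cone of $A\to B$ in $\cK$, so it lies in $\cA$ and $B\to G(M)$ is a cokernel of $A\to B$. The same is true of the composition $B\to G(M)\to C$. Hence $G$ inverts $M\to C$, and so annihilates its cone, which is the given sequence.
\end{proof}

\begin{thm}\label{thm_equiv}
Every exact functor $\rho\colon\Db(\cA)\to\cK$ whose restriction to $\cA$ is isomorphic to the inclusion is an equivalence. In particular, the functors $\rho_\cE$ are equivalences.
\end{thm}

\begin{proof}
For $A,B\in\cA$ consider the maps $\rho^n\colon\Ext^n_\cA(A,B)\to\Hom_\cK(A,B[n])$. They are bijective for $n\le0$. Let $n\geq1$, and assume that $\rho^{n-1}$ is always bijective. For any exact sequence $0\to N\to C\to A\to0$ in $\cA$, the map $\rho^n$ restricts to a bijection
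\[
\ker\big(\Ext^n_\cA(A,B)\to\Ext^n_\cA(C,B)\big)\longrightarrow\ker\big(\Hom_\cK(A,B[n])\to\Hom_\cK(C,B[n])\big),
\]
since each side is the cokernel of restriction from $C$ to $N$ in degree $n-1$. So it is enough to show that every element of the source or target of $\rho^n$ is killed by some epimorphism $C\to A$. For the source this follows from Yoneda's description of $\Ext^n$. For $f\colon A\to B[1]$, take $C=\Cone(f)[-1]$. For $f\colon A\to B[n]$ with $n\geq2$, use Lemma \ref{lem_cover} and \eqref{eq_van}.

Thus all $\rho^n$ are bijective. As $\cA$ generates both $\Db(\cA)$ and $\cK$ under shifts and cones, $\rho$ is fully faithful and essentially surjective.
\end{proof}

\subsection{Enhancements}

Write $H^i$ for cohomology with respect to $\cA$. Let $\cK_n\subset\cK$ be the full subcategory of objects with $H^i=0$ for $i\notin[0,n]$, so that $\cK_0=\cA$.

\begin{lem}\label{lem_shorten}
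Let $n\ge1$, let $T,W\in\cK_n$, and let $v\colon T\to Y$ be a morphism with $Y\in\cK_{n-1}$. There is a triangle
\begin{equation}\label{eq_tri}
C[-n]\xrightarrow{u}T\xrightarrow{p}T'\xrightarrow{w}C[1-n]
\end{equation}
with $C\in\cA$ and $T'\in\cK_{n-1}$, such that $v$ factors through $p$ and $\Hom(W,C[-n])=0$.
\end{lem}

\begin{proof}
The object $V=\Cone(v)[-1]$ lies in $\cK_n$, and $H^n(V)\to H^n(T)$ is an epimorphism. By Lemma \ref{lem_cover}, choose an epimorphism $C\to H^n(V)$ with $\phi^+(C)$ smaller than $\phi^-(H^n(W))$ and all $\phi^-(H^i(V))$. By \eqref{eq_van} we have $\Hom(C[-n],(\tau_{<n}V)[1])=0$, so $C[-n]\to H^n(V)[-n]$ lifts to $V$. Let $u$ be the composition $C[-n]\to V\to T$. Then $vu=0$, so $v$ factors through $p$. Since $H^n(u)$ is an epimorphism, $T'\in\cK_{n-1}$. Finally, $\Hom(W,C[-n])=\Hom(H^n(W),C)=0$.
\end{proof}

\begin{prop}\label{prop_rigid}
Let $\Phi\colon\cK\to\cK$ be an exact functor. Every isomorphism $\theta\colon\id|_\cA\to\Phi|_\cA$ extends to an isomorphism of exact functors $\id_\cK\to\Phi$.
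\end{prop}

\begin{proof}
We show by induction on $n$ that $\theta$ extends uniquely to a natural isomorphism on $\cK_n$, and that $\theta_{A[-n]}=\theta_A[-n]$ for $A\in\cA$. Let $n\geq1$ and $T\in\cK_n$. Call $\alpha\colon T\to\Phi T$ \emph{compatible} with a morphism $v\colon T\to Y$, where $Y\in\cK_{n-1}$, if $\Phi(v)\alpha=\theta_Yv$. A triangle \eqref{eq_tri} has two properties.
\begin{enumerate}
\item[(i)] Since $w$ is a morphism in $\cK_{n-1}$, the induction hypothesis and TR3 give an isomorphism $\alpha_p\colon T\to\Phi T$ such that $(\theta_C[-n],\alpha_p,\theta_{T'})$ is a morphism of triangles. It is compatible with $p$, and hence with every $v$ that factors through $p$.
\item[(ii)] If $\Hom(W,C[-n])=0$, then composition with $\Phi(p)$ is injective on $\Hom(W,\Phi T)$, because $\Phi C\cong C$.
\end{enumerate}
Apply Lemma \ref{lem_shorten} with $W=T$ and $v=0$ to get $p_0\colon T\to T_0'$, and set $\theta_T=\alpha_{p_0}$. By (ii) this is the only morphism compatible with $p_0$, which proves the uniqueness of the extension. Given any $v\colon T\to Y$ with $Y\in\cK_{n-1}$, choose $p$ through which $(p_0,v)\colon T\to T_0'\oplus Y$ factors. By (i), $\alpha_p$ is compatible with both $p_0$ and $v$, so $\alpha_p=\theta_T$. Thus $\theta_T$ is compatible with every $v$. Taking $v=\id$ shows that $\theta_T$ has its previous value when $T\in\cK_{n-1}$.

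Let $f\colon W\to T$ be a morphism in $\cK_n$, and choose \eqref{eq_tri} with $\Hom(W,C[-n])=0$. Compatibility of $\theta_T$ with $p$ and of $\theta_W$ with $pf$ gives
\[
\Phi(p)\,\theta_Tf=\theta_{T'}\,pf=\Phi(p)\,\Phi(f)\,\theta_W .
\]
By (ii), $\theta_Tf=\Phi(f)\theta_W$, so $\theta$ is natural on $\cK_n$. If $T=A[-n]$, then in the triangle defining $\theta_T$ we have $\theta_Tu=\Phi(u)\circ\theta_C[-n]=\theta_A[-n]\circ u$. As $u$ is an epimorphism in $\cA[-n]$, we get $\theta_T=\theta_A[-n]$. This completes the induction.

Now $\theta$ is defined on $\bigcup_n\cK_n$. The natural isomorphism $T\mapsto\theta_{T[-1]}[1]$ agrees with $\theta$ on $\cA$, and hence everywhere by uniqueness. Setting $\theta_T=\theta_{T[-m]}[m]$ for $m\gg0$ therefore extends $\theta$ to $\cK$, compatibly with shifts.
\end{proof}

\begin{thm}\label{thm_unique}
The enhancement of $\cK$ is strongly unique.
\end{thm}

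\begin{proof}
Let $(\cE,\epsilon)$ and $(\cE',\epsilon')$ be enhancements. By Theorem \ref{thm_equiv} the quasi-functor $F_\cE$ is invertible. Put $F=F_{\cE'}\circ F_\cE^{-1}$. The exact functor $\epsilon'\circ\rH^0(F)\circ\epsilon^{-1}\cong\rho_{\cE'}\circ\rho_\cE^{-1}$ is isomorphic to the identity on $\cA$, and hence on $\cK$ by Proposition \ref{prop_rigid}.
\end{proof}

\section{Geometric applications}\label{sec_applications}

Let $\cK$ be an admissible subcategory of the bounded derived category of a smooth projective variety, with Serre functor $S$ and a stability condition $\sigma=(\cA,Z)$. We will derive Assumption $(\star)$ from the discreteness of $Z$ and the following condition.

\begin{assS}
The functors $S$ and $S^{-1}$ preserve semistability, and every semistable object $E$ satisfies
\[
\phi(E)+1\le\phi(SE)\le\phi(E)+2 .
\]
\end{assS}

The upper bound will give (c). The lower bound will give (b), by way of the next proposition.

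\begin{prop}\label{prop_nosimple}
Suppose that $\sigma$ satisfies Assumption \textup{(S)} and that $\cP(t)=0$. Then $\cA_t$ has no simple objects.
\end{prop}

\begin{proof}
Since $\cP(t+1)=0$, the additive function $r=\Im(e^{-i\pi t}Z)$ is positive on the non-zero objects of $\cA_t$. Suppose that $L\in\cA_t$ is simple, and let $J$ be its injective hull in $\Ind(\cA_t)$. The functor $h=\Hom(-,J)$ is exact on $\cA_t$. We claim that its values are finite dimensional.

Let $f\colon E\to J$ be non-zero, with $E\in\cA_t$. The image of $f$ meets $L$, so $f^{-1}(L)\to L$ is non-zero. It stays non-zero after composition with some morphism from an object of $\cA_t$ to $f^{-1}(L)$. The image of that morphism is a subobject $E'\subset E$ in $\cA_t$, and $f$ maps $E'$ onto $L$. This has two consequences. First, if $E=L$ then $E'=L$, so $h(L)=\End(L)$, which is finite dimensional. Second, whenever $h(E)\neq0$ there are subobjects $E''\subset E'\subset E$ in $\cA_t$ with $E'/E''\cong L$. In that case
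\[
\dim h(E)=\dim h(E'')+\dim h(L)+\dim h(E/E'),
\]
and both $r(E'')$ and $r(E/E')$ are at most $r(E)-r(L)$. The claim follows by induction on $\lfloor r(E)/r(L)\rfloor$.

Let $H^0_t\colon\cK\to\cA_t$ be the cohomology functor. The t-structure is bounded, so by the claim Theorem \ref{thm_rep} applies to $h\circ H^0_t$. We obtain $R\in\cK$ with
\[
\Hom(T,R)\cong h(H^0_t(T))\qquad\text{for all }T\in\cK .
\]
We have $R\neq0$ because $h(L)\neq0$. No semistable object of phase greater than $t+1$ has a non-zero morphism to $R$, so $\phi^+(R)\le t+1$. By Assumption (S), $\phi^+(S^{-1}R)\le t$, and thus $H^0_t(S^{-1}R)=0$. Serre duality now gives
\[
\Hom(R,R)^\vee\cong\Hom(S^{-1}R,R)\cong h(0)=0,
\]
a contradiction.
\end{proof}

\begin{prop}\label{prop_star}
If $\sigma$ satisfies Assumption \textup{(S)} and $Z$ is discrete, then $\sigma$ satisfies Assumption $(\star)$.
\end{prop}

\begin{proof}
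The hypotheses are invariant under rotation, so it suffices to check (b) and (c) for $\sigma$. In the situation of (c) we have $\phi(F[m])>\phi(E)+2\ge\phi(SE)$, and hence $\Hom(E,F[m])\cong\Hom(F[m],SE)^\vee=0$.

For (b), let $0\neq E\in\cA$ and $0<\eta\le1$. Choose $0<t<\min\{\eta,\phi^-(E)\}$ with $\cP(t)=0$, and put $r=\Im(e^{-i\pi t}Z)$. Then $E\in\cA_t$. By Proposition \ref{prop_nosimple}, every non-zero object of $\cA_t$ has a proper non-zero subobject, and therefore a proper stable subobject. So there is an infinite chain
\[
E\supsetneq E_1\supsetneq E_2\supsetneq\cdots
\]
in $\cA_t$ with all $E_n$ stable. Their phases satisfy $t<\phi(E_n)\le\phi^+(E)\le1$, so $E_n\in\cA$. The numbers $r(E_n)$ strictly decrease. The points $Z(E_n)$ are therefore distinct, and so unbounded, because $Z$ is discrete. On the other hand,
\[
|Z(E_n)|\,\sin\big(\pi(\phi(E_n)-t)\big)=r(E_n)\le r(E),
\]
and $\sin(\pi(\phi-t))$ has a positive minimum on $\eta\le\phi\le1$. Hence $\phi(E_n)<\eta$ for some $n$, and the inclusion $E_n\to E$ proves (b).
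\end{proof}

We can now prove Theorem \ref{thm_main}.

\begin{thm}\label{thm_application}
Let $X$ be a cubic fourfold, a GM variety or a quartic double solid. Then $\Ku(X)$ has a Serre invariant stability condition with discrete central charge. For the heart $\cA$ of any such stability condition, the inclusion extends to an exact equivalence $\Db(\cA)\to\Ku(X)$. The enhancement of $\Ku(X)$ is strongly unique.
\end{thm}

\begin{proof}
In all cases $S^p\cong[q]$ for integers $0<p\le q\le2p$, by Examples \ref{ex_even} and \ref{ex_odd}. This forces every Serre invariant stability condition to satisfy Assumption (S). Indeed, let $g$ be as in \eqref{eq_g} and let $\phi$ be the phase of a semistable object, so that $g^p(\phi)=\phi+q$. If $g(\phi)<\phi+1$, iteration gives $g^p(\phi)<\phi+p$. If $g(\phi)>\phi+2$, it gives $g^p(\phi)>\phi+2p$. Both are impossible.

Next we check existence. If $\dim X$ is even, every stability condition is Serre invariant. By Bridgeland's deformation theorem \cite{Bri}, there is one whose central charge takes values in $\bQ+i\bQ$, and is thus discrete. If $\dim X$ is odd, take a Serre invariant stability condition from Example \ref{ex_odd}. Its central charge is defined on a lattice of rank two, so it is discrete unless its image lies in a real line. In that case the semistable objects of each $\cA_t$ would all have the same phase, and the stable ones would be simple, contradicting Proposition \ref{prop_nosimple}.

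The remaining assertions follow from Proposition \ref{prop_star} and Theorems \ref{thm_equiv} and \ref{thm_unique}.
\end{proof}

\begin{rmk}\label{rmk_all}
If $S\cong[2]$, then $\Db(\cA)\cong\cK$ for the heart of \emph{every} stability condition $\sigma$ on $\cK$. Since \eqref{eq_van} holds by Serre duality, we only need the conclusion of Lemma \ref{lem_cover}. Given $0\neq A\in\cA$ and $0<\eta\le1$, choose $0<\delta<t$ with $t+2\delta<\min\{\eta,\phi^-(A)\}$. By the deformation theorem there is a stability condition $\sigma'$, with central charge in $\bQ+i\bQ$, whose slicing $\cP'$ is at distance less than $\delta$ from that of $\sigma_t$. Then $A\in\cP'((0,1])$ and $\cP'((0,\delta))\subset\cP((0,\eta))$. Proposition \ref{prop_star} and Lemma \ref{lem_cover}, applied to $\sigma'$, give a triangle $N\to C\to A\to N[1]$ with $N,C\in\cP'((0,\delta))$. This is a short exact sequence in $\cA$ with $\phi^+(C)<\eta$.
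\end{rmk}

\begin{rmk}
For a cubic threefold, $\Ku(X)$ satisfies $S^3\cong[5]$ \cite{KuzCY} and has Serre invariant stability conditions with respect to a lattice of rank two \cite{BLMS,PY}. The proof of Theorem \ref{thm_application} applies without change, and recovers the corresponding result of \cite{LLPZ}.
\end{rmk}

\end{document}
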